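\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\FF}{\mathbb{F}_{2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\mi}{{-}}
\newcommand{\pl}{{+}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title{The Ekedahl--Oort Types of the Suzuki Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G20, 14H40; Secondary 14F40, 14L15, 20C33}

\begin{abstract}
We determine the $2$-torsion group scheme of the Jacobian of every Suzuki curve. In particular, we prove a conjecture of Malmskog, Pries and Weir.
\end{abstract}

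\maketitle

\section{Introduction}
Let $m\ge1$, and put $n=2m+1$, $r=2^m$ and $q=2^n=2r^2$. The Suzuki curve $X$ is the smooth projective curve over $\FF$ with affine equation
\begin{equation}\label{eq:curve}
z^q+z=y^r(y^q+y).
\end{equation}
Its genus is $g=r(q-1)$, and over an algebraic closure $K$ of $\FF$ it admits the Suzuki group $\Sz(q)$. Its Jacobian $J$ is supersingular, but this does not determine the group scheme $J[2]$, which is not an isogeny invariant. Let $D=H^1_{\mathrm{dR}}(X/\FF)$, with its Frobenius and Verschiebung operators $F$ and $V$. By Oda's theorem~\cite{oda}, $D_K=D\otimes K$ is the Dieudonn\'e module of $J[2]$ over $K$. Its isomorphism class is recorded by the Ekedahl--Oort type of $X$~\cite{oort}. Our purpose is to find this module for all $m$.

The Suzuki curves are one of the three families of Deligne--Lusztig curves of positive genus. For the Hermitian curves the corresponding problem was solved by Pries and Weir~\cite{pw}; the Ree curves are not treated here. For the Suzuki curves, Friedlander, Garton, Malmskog, Pries and Weir~\cite{fgmpw} showed that the $a$-number $\dim(\ker F\cap\ker V)$ is $r(r+1)(2r+1)/6$. Malmskog, Pries and Weir~\cite{mpw} then found the $\Sz(q)$-composition factors of $D_K$, the summand fixed by a torus of order $q-1$, and the whole Dieudonn\'e module for $m=1$ and $m=2$. They also conjectured that the module with one generator and relation $F^n+V^n$ occurs $4^m$ times. As far as we know, the Ekedahl--Oort type has not been determined for any $m\ge3$.

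Our approach has a parallel in the work of Brouwer, Ducey and Sin~\cite{bds} on skew lines in $\mathrm{PG}(3,q)$. They obtain the invariants of a composite of two maps from a single basis of the middle module, adapted both to the incoming map and to the outgoing one. The Ekedahl--Oort type is an invariant of all composites of $V$ and $F^{-1}$, so we look for one basis adapted to these maps as both source and target. In~\cite{bds} the basis consists of eigenvectors of a Singer cycle. The abelian subgroups of odd order in $\Sz(q)$ are too small to act on $D_K$ without multiplicities, and we shall instead construct the basis one binary digit at a time.

\section{The Main Results}
Call the elements of $\ZZ/n$ \emph{cells}. A \emph{domino} is a pair of cells $\{t,t+1\}$, and a \emph{placement} is a set of disjoint dominoes. A \emph{pattern} is a pair $(I,\eps)$, where $I$ is a placement of $k$ dominoes, $0\le k\le m$, and
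\[
\eps=(\eps_0,\dots,\eps_{h-1})\in\{\mi,\pl\}^h,\qquad h=m+1-k.
\]
A \emph{state} is a pattern in which each domino has been given one of the colors $1,2,3,4$. The \emph{sign} of a pattern or state is $\eps_0$. Put
\[
\rho(\eps)=(\eps_1,\dots,\eps_{h-1},-\eps_0).
\]
Define a permutation $T$ of the states, and of the patterns, in two stages. First replace $\eps$ by $\rho(\eps)$ if the cell $0$ is uncovered, and leave $\eps$ alone otherwise. Then move every domino $\{t,t+1\}$, with its color, to $\{t-2,t-1\}$.

\begin{theorem}\label{thm:A}
The space $D$ has an $\FF$-basis $\{b_P\}$, indexed by the states, with the following properties.
\begin{enumerate}
\item If $P$ is negative, then $Fb_P=0$ and $Vb_{T^{-1}P}=b_P$.
\item If $P$ is positive, then $Fb_P=b_{T^{-1}P}$ and $Vb_{T^{-1}P}=0$.
\end{enumerate}
\end{theorem}

Our second theorem extracts the usual invariants from this basis. Let $\EE$ be the ring generated over $K$ by $F$ and $V$, subject to $FV=VF=0$, $F\lambda=\lambda^2F$ and $\lambda V=V\lambda^2$ for $\lambda\in K$. Let $w=(w_t)_{t\in\ZZ}$ be a sequence of signs with least period $L$. The $\EE$-module $M(w)$ has basis $e_t$, $t\in\ZZ/L$, with
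\[
Fe_t=0,\ Ve_{t-1}=e_t\ \text{ if } w_t=\mi,\qquad
Fe_t=e_{t-1},\ Ve_{t-1}=0\ \text{ if } w_t=\pl.
\]
By Kraft's classification (see~\cite{pu}), $M(w)$ is indecomposable, and $M(w)\cong M(w')$ only when $w'$ is a shift of $w$. The \emph{word} of a pattern or state $P$ is the sequence $w(P)$ whose $t$-th term is the sign of $T^tP$.

The \emph{canonical filtration} of $D_K$ is the smallest family of subspaces that contains $0$ and $D_K$ and is closed under $V$ and $F^{-1}$. It is a chain. The \emph{Ekedahl--Oort type} is $[\nu_1,\dots,\nu_g]$, where $\nu_i=\dim V(N_i)$ for any complete flag $N_1\subset\dots\subset N_{2g}$ refining it~\cite{oort}.

\begin{theorem}\label{thm:B}
\leavevmode
\begin{enumerate}
\item\label{B1} Two patterns $(I,\eps)$ and $(I',\eps')$ lie in the same $T$-orbit if and only if $I'$ is a rotation of $I$ and $\eps'$ lies in the $\rho$-orbit of $\eps$.
\item\label{B2} As $(I,\eps)$ runs over representatives of these orbits,
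\[
D_K\cong\bigoplus_{(I,\eps)}M\bigl(w(I,\eps)\bigr)^{\oplus 4^{|I|}},
\]
and the indecomposable modules $M(w(I,\eps))$ are pairwise non-isomorphic.
\item\label{B3} List the states as $P_1,\dots,P_{2g}$ in lexicographic order of $(w_0,w_{-1},w_{-2},\dots)$, where $w$ is the word of the state, $\mi$ precedes $\pl$, and ties are broken arbitrarily. Then
\[
\nu_i=\#\{j\le i \mid TP_j\text{ is negative}\}.
\]
\end{enumerate}
\end{theorem}

To illustrate, take $m=3$, the first new case. Here $n=7$ and $g=1016$. Successive applications of $T$ inspect the cells $0,2,4,6,1,3,5$ of the original placement. If $I=\{\{0,1\},\{2,3\}\}$, the uncovered cells are met at intervals $1,3,3,1,3,3,\dots$. Since $h=2$, the powers of $\rho$ produce the signs $\mi\mi\pl\pl$ repeatedly. The runs of equal signs in the word therefore have lengths $1+3$, $3+1$, $3+3$, and then the same again with the signs reversed. This gives a summand of dimension $28$ and multiplicity $16$. Table~\ref{table} lists all seven summands.

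\begin{table}[htp]
\caption{The summands of $D_K$ for $q=128$. The run lengths in half a period of each word are shown.}
\label{table}
\begin{tabular}{clrr}
\hline
Dominoes & Run lengths & Dimension & Multiplicity\\
\hline
0 & $4$ & 8 & 1\\
0 & $2,1,1$ & 8 & 1\\
1 & $1,1,2,1,2$ & 14 & 4\\
1 & $4,4,4,4,5$ & 42 & 4\\
2 & $4,4,6$ & 28 & 16\\
2 & $4,5,5$ & 28 & 16\\
3 & $7$ & 14 & 64\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The total dimension in the table is $2032=2g$. The $a$-number of each summand is the number of runs shown, and the total is $204$, as required by~\cite{fgmpw}. For $m=1$ the theorem gives the run lengths $(2)$, $(3)$ with multiplicities $1,4$. For $m=2$ it gives $(1)$, $(3)$, $(3,3,4)$, $(5)$ with multiplicities $1,1,4,16$. These are the two cases computed in~\cite{mpw}.
\end{remark}

\section{Walks and Dual Families of Monomials}
This section concerns only the graded rings
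\[
R=\FF[x_1,x_2,x_3,x_4],\qquad S=R[z]/(z^2+x_1x_4+x_2x_3),
\]
in which all five variables have degree one. We write $S_j$ for the part of degree $j$. Note that the square of any element of $S$ lies in $R$. Put
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=(x_1x_2,\ x_1x_3,\ x_2x_4,\ x_3x_4),\qquad u=x_1x_4.
\]
Every element of $S$ is uniquely a sum $\sum_\mu a_\mu^2\mu$, where $a_\mu\in R$ and $\mu$ runs over the $32$ squarefree monomials in the five variables. Define an additive map $\tau\colon S\to S$ by $\tau(\sum a_\mu^2\mu)=\sum a_\mu\tau(\mu)$, where
\[
\tau(zx_1x_4)=\tau(zx_2x_3)=1,\qquad \tau(zx_1x_2x_3x_4)=z,
\]
and $\tau(\mu)=0$ for all other $\mu$. Then $\tau(R)=0$ and $\tau(S_{2j+3})\subseteq S_j$.

\begin{lemma}\label{lem:linear}
For all $a,f\in S$ we have $\tau(a^2f)=a\tau(f)$.
\end{lemma}
\begin{proof}
This holds by definition for $a\in R$, so it is enough to take $a=z$ and $f=\mu$. Both sides vanish unless $\mu$ is $z$ times a monomial of even degree. For $\mu=z$ the left side is $1+1=0$. For $\mu=z\xi_i$ it is zero because each of $x_1x_4\xi_i$ and $x_2x_3\xi_i$ is the square of a variable times some $\xi_l$. For $\mu=zx_1x_4$ and $\mu=zx_2x_3$ it is $z$. For $\mu=zx_1x_2x_3x_4$ it is $x_1x_4+x_2x_3=z^2$. In each case this equals $z\tau(\mu)$.
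\end{proof}

Let $\mathfrak a$ be the ideal of $S$ generated by the nine elements $x_i^r$, $\xi_i^{r/2}$, $z^r$ of degree $r$.

\begin{lemma}\label{lem:socle}
The map $\tau^m\colon S_{3r-3}\to S_0=\FF$ is the only nonzero linear form on $S_{3r-3}$ that vanishes on $\mathfrak a\cap S_{3r-3}$.
\end{lemma}
\begin{proof}
The form is nonzero, since $\tau^m((zu)^{r-1})=1$. Let $\gamma$ be one of $x_i^2$, $\xi_i$, $z^2$, and let $f\in S_{2r-3}$. Then $\tau^{m-1}(f)\in S_1$, and $\tau(\gamma x_l)=\tau(\gamma z)=0$. Hence
\[
\tau^m(\gamma^{r/2}f)=\tau\bigl(\gamma\,\tau^{m-1}(f)\bigr)=0.
\]

For uniqueness, observe that the quotient of $R$ by the nine quadrics $\gamma$ has dimensions $1,4,1$ in degrees $0,1,2$, and is zero in higher degrees. So the quotient of $R'=\FF[x_1^{r/2},\dots,x_4^{r/2}]$ by the generators of $\mathfrak a$ has top degree $r$, where it has dimension one. Now $S$ is free over $R'$ on the monomials $z^jx_1^{e_1}\cdots x_4^{e_4}$ with $j\le1$ and all $e_i<r/2$. Their largest degree is $2r-3$, attained once. Thus $(S/\mathfrak a)_{3r-3}$ has dimension one.
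\end{proof}

Consider the directed graph with vertices $\mi,0,\pl$ and the following edges. There are four \emph{steps} $(\mi0)$, $(0\mi)$, $(\pl0)$, $(0\pl)$, each of length one. At each vertex there are four \emph{loops} $\ell_1,\dots,\ell_4$, each of length two. The edges have labels in $S$:
\[
\begin{array}{c|ccccccc}
\text{edge}&(\mi0)&(0\pl)&(\pl0)&(0\mi)&\ell_i\text{ at }\mi&\ell_i\text{ at }0&\ell_i\text{ at }\pl\\ \hline
\text{label}&1&1&z&u&zx_i&\xi_i&x_i
\end{array}
\]
We write walks from left to right, and abbreviate $(\eta0)(0\eta')$ to $(\eta0\eta')$. The length of a walk is the sum of the lengths of its edges, and an edge \emph{starts at time $t$} if the edges before it have total length $t$. A walk that begins at $\mi$ or $\pl$ is at $0$ exactly at odd times. For such a walk $P$, define the monomial
\[
f_P=\prod_{e}(\text{label of }e)^{2^{\lfloor t(e)/2\rfloor}},
\]
where $e$ runs through the edges of $P$ and $t(e)$ is the starting time of $e$. The \emph{reflection} $\overline P$ is obtained by interchanging $\mi$ and $\pl$ and replacing each $\ell_i$ by $\ell_{5-i}$.

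Suppose $P$ begins at $\eta\in\{\mi,\pl\}$ and has length $2j\ge2$. Then
\begin{equation}\label{eq:digit}
f_P=d_P\,f_{P'}^2,
\end{equation}
where the \emph{digit} $d_P$ and the walk $P'$ of length $2j-2$ are as follows.
\[
\begin{array}{c|cccc}
P&(\eta0\pl)W&(\eta0\mi)W&(\eta0)\ell_iW&\ell_iW\\ \hline
P'&W&W&(\mi0)W&W\\
d_P\text{ for }\eta=\mi&1&u&\xi_i&zx_i\\
d_P\text{ for }\eta=\pl&z&zu&z\xi_i&x_i
\end{array}
\]
Put $s(\pl)=1$ and $s(\mi)=2$. If $P'$ begins at $\eta'$, then $\deg d_P=2s(\eta')-s(\eta)$. By induction, a walk of length $2j$ from $\eta$ to $\eta''$ satisfies
\begin{equation}\label{eq:degree}
\deg f_P=2^js(\eta'')-s(\eta).
\end{equation}

\begin{remark}
The degrees of the digits play the part of Hamada's numbers $\lambda_i=ps_{i+1}-s_i$ in~\cite{bs,bds}. The digits themselves were suggested by the splitting of Frobenius direct images on a quadric into line bundles and spinor bundles~\cite{achinger}. We will not need that splitting.
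\end{remark}

\begin{lemma}\label{lem:dual}
Let $P$ and $Q$ be walks of length $2j$ that begin at $\mi$ and $\pl$, respectively, and end at different vertices. Then $\tau^j(f_Pf_Q)$ is $1$ if $Q=\overline P$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. By~\eqref{eq:digit} and Lemma~\ref{lem:linear},
\[
\tau(f_Pf_Q)=\tau(d_Pd_Q)\,f_{P'}f_{Q'}.
\]
The values of $\tau(d_Pd_Q)$ are
\[
\begin{array}{c|cccc}
d_P\backslash d_Q&z&zu&z\xi_l&x_l\\ \hline
1&0&1&0&0\\
u&1&0&0&0\\
\xi_i&0&0&\tau(z\xi_i\xi_l)&0\\
zx_i&0&0&0&\delta_{i+l,5}
\end{array}
\]
Apart from the entry $\tau(z\xi_i\xi_l)$, the value is $1$ exactly when $P$ and $Q$ have initial segments of length two that are reflections of one another. In that case $P'$ and $Q'$ are the remaining parts, and induction applies to them, in one order or the other.

There remains the case $P=(\mi0)\ell_iW$, $Q=(\pl0)\ell_lW'$. Here $j\ge2$, and $f_{P'}$ and $f_{Q'}$ lie in $R$ because $P'$ and $Q'$ begin with $(\mi0)$. If $i+l\ne5$, then $\xi_i\xi_l$ is the square of a variable times a quadratic monomial. So $\tau(z\xi_i\xi_l)\in R$, and $\tau^2(f_Pf_Q)=0$. If $i+l=5$, then $\xi_i\xi_l=x_1x_2x_3x_4$, and
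\[
\tau(f_Pf_Q)=z\,f_{(\mi0)W}\,f_{(\mi0)W'}=f_{(\mi0)W}\,f_{(\pl0)W'}.
\]
Induction applies to the two walks on the right.
\end{proof}

Finally, we identify the states with certain walks. Consider the walks of length $n+1$ from $\mi$ to $\pl$, or from $\pl$ to $\mi$, that do not both begin and end with a loop. To a loop $\ell_i$ starting at time $t$, where $0\le t\le n-1$, assign the domino $\{t-1,t\}$ with color $i$. These dominoes are disjoint, since $t=0$ and $t=n-1$ do not both occur. If there are $k$ loops, deleting them leaves a walk of length $2h$ with vertices
\[
\eps_0,\ 0,\ \eps_1,\ 0,\ \dots,\ \eps_{h-1},\ 0,\ -\eps_0.
\]
This defines a state. Every state arises exactly once, since the loops can be reinserted at the prescribed times.

The cell $0$ is covered precisely when a loop starts at time $0$ or $1$. Writing $\bar\eta=-\eta$, we find that $T$ acts on walks by the rules
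\begin{equation}\label{eq:T}
\begin{aligned}
(\eta0\eta')\,W&\longmapsto W\,(\bar\eta0\bar\eta'),\\
(\eta0)\,\ell_i\,W&\longmapsto(\eta0)\,W\,\ell_i,\\
\ell_i\,W\,(0\bar\eta)&\longmapsto W\,\ell_i\,(0\bar\eta).
\end{aligned}
\end{equation}
In particular, $T$ commutes with reflection. The number of negative states is
\begin{equation}\label{eq:count}
\sum_I4^{|I|}2^{m-|I|}=r\sum_I2^{|I|}
=r\operatorname{tr}\begin{pmatrix}1&2\\1&0\end{pmatrix}^{n}=r(2^n-1)=g.
\end{equation}

\section{Proof of Theorem~\ref{thm:A}}
We take the following facts from Hansen and Stichtenoth~\cite{hs} (see also~\cite{fgmpw}). The curve $X$ has a single point $\infty$ above $y=\infty$, and it is rational. The functions
\[
x_1=1,\qquad x_2=y,\qquad z,\qquad x_3=z^{2r}+y^{2r+1},\qquad x_4=x_3^{2r}+yz^{2r}
\]
are regular away from $\infty$, and their pole orders there are $0$, $q$, $q+r$, $q+2r$ and $q+2r+1$.

Equation~\eqref{eq:curve} says that $z=x_3^r+y^{r+1}$. Squaring gives $z^2=x_1x_4+x_2x_3$, so elements of $S$ can be evaluated as functions on $X$. Since $y$ is unramified away from $\infty$, the divisor of $dy$ is $(2g-2)\infty$. Moreover $2g-2=(2r-2)(q+2r+1)$. Hence $f\,dy$ belongs to the space $\Omega$ of regular differentials for every $f\in S_{2r-2}$.

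Let $C$ be the Cartier operator, given by $C((A^2+yB^2)\,dy)=B\,dy$. Formulas of the following kind are also the starting point of~\cite{fgmpw}.

\begin{lemma}\label{lem:cartier}
We have $C(dy)=0$ and, for $1\le i\le4$,
\[
C(u\,dy)=z^r\,dy,\qquad C(\xi_i\,dy)=x_i^r\,dy,\qquad C(zx_i\,dy)=\xi_i^{r/2}\,dy.
\]
\end{lemma}
\begin{proof}
The functions $x_1,x_2,x_3,x_4,z$ have the form $A^2+yB^2$, with $(A,B)$ equal to
\[
(1,0),\qquad(0,1),\qquad(z^r,y^r),\qquad(x_3^r,z^r),\qquad(x_3^{r/2},y^{r/2}),
\]
respectively. If $f$ and $f'$ correspond to $(A,B)$ and $(A',B')$, then $C(ff'\,dy)=(AB'+A'B)\,dy$. This gives the six formulas for products containing $x_1$ or $x_2$ at once. For $x_3x_4$, $zx_3$ and $zx_4$ it gives the coefficients
\[
(z^2+yx_3)^r,\qquad y^{r/2}(z^2+yx_3)^{r/2},\qquad x_3^{r/2}(z^2+yx_3)^{r/2}.
\]
As $z^2+yx_3=x_4$, these are $x_4^r$, $\xi_3^{r/2}$ and $\xi_4^{r/2}$.
\end{proof}

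If $P$ is a negative state, then $f_P\in S_{2r-2}$ by~\eqref{eq:degree}. We define
\[
b_P=f_P\,dy\in\Omega.
\]

\begin{lemma}\label{lem:basis}
Let $P$ run over the negative states.
\begin{enumerate}
\item If $TP$ is negative then $Cb_P=b_{TP}$, and otherwise $Cb_P=0$.
\item The differentials $b_P$ form a basis of $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:T}, $TP$ is positive exactly when $P=(\mi0\pl)W$. Then $f_P=f_W^2$, so $Cb_P=0$. The other cases are these:
\[
\begin{array}{c|c|c|c}
P&f_P&TP&f_{TP}\\ \hline
(\mi0\mi)W&u\,f_W^2&W(\pl0\pl)&z^rf_W\\
(\mi0)\ell_iW&\xi_i\,f_{(\mi0)W}^2&(\mi0)W\ell_i&x_i^rf_{(\mi0)W}\\
\ell_iW(0\pl)&zx_i\,f_W^2&W\ell_i(0\pl)&\xi_i^{r/2}f_W
\end{array}
\]
For the last column, note that the new edges with labels $z$, $x_i$, $\xi_i$ start at times $2m$, $2m$, $2m-1$. Part (1) now follows from Lemma~\ref{lem:cartier}.

By~\eqref{eq:count}, it suffices for part (2) to prove linear independence. Give a walk one point for each step $(0\mi)$, one for each loop at $0$, and two for each loop at $\mi$. In every row above, $TP$ has one point fewer than $P$. So each $b_P$ is carried by repeated application of part (1) to the case $Cb_P=0$.

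Suppose that the sum of the $b_P$ over a nonempty set $\mathcal A$ is zero. Applying $C$ gives the same relation for the set of negative states in $T\mathcal A$. Repeat this until the next set would be empty. All remaining states then have the form $(\mi0\pl)W$. Taking a square root, we obtain a relation $\sum f_W=0$ on $X$, over a nonempty set of walks $W$ of length $2m$ from $\pl$ to $\pl$. These $f_W$ lie in $S_{r-1}$.

Evaluation on $X$ is injective on $S_{r-1}$. Indeed, this space has the basis of monomials $z^jx_1^{e_1}\cdots x_4^{e_4}$ of degree $r-1$ with $j\le1$, whose pole orders are
\[
2r^2(r-1-e_1)+r(j+2e_3+2e_4)+e_4.
\]
These are distinct, since $e_4<r$ and $j+2e_3+2e_4<2r$. So $\sum f_W=0$ in $S$. Multiply by $f_{\overline{W}_0}$ for one of the walks $W_0$ in the sum and apply $\tau^m$. Lemma~\ref{lem:dual} gives $1=0$, a contradiction.
\end{proof}

To pass from $\Omega$ to $D$ we use some standard properties of de Rham cohomology (see~\cite{oda,moonen}). All the maps below are linear, because the ground field is $\FF$. We have
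\[
\Omega=\ker F=VD,\qquad VF=0,\qquad V|_\Omega=C,\qquad D/\Omega=H^1(X,\mathcal O).
\]
Thus $Fc\in D$ is defined for $c\in D/\Omega$. The cup product is a nondegenerate alternating form on $D$ with $\langle Fa,b\rangle=\langle a,Vb\rangle$. It vanishes on $\Omega\times\Omega$ and induces Serre duality between $\Omega$ and $D/\Omega$.

For computations, cover $X$ by $U=X\setminus\{\infty\}$ and an affine neighborhood $U'$ of $\infty$. A class in $D$ is represented by a triple $(\phi;\zeta,\zeta')$, whose entries are regular on $U\cap U'$, $U$ and $U'$, with $d\phi=\zeta+\zeta'$. The triples $(\psi+\psi';d\psi,d\psi')$, with $\psi$ regular on $U$ and $\psi'$ on $U'$, represent zero. The image of $(\phi;\zeta,\zeta')$ under $F$ is $(\phi^2;0,0)$, and its product with $\omega\in\Omega$ is $\Res_\infty(\phi\,\omega)$.

The Cartier operator alone does not determine $D$. As in Moonen's Hasse--Witt triples~\cite{moonen}, one must also know which classes $F$ sends to the exact regular differentials. The next lemma shows that our basis is adapted to this map as well. For a positive state $Q$, define $c_Q\in D/\Omega$ by
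\begin{equation}\label{eq:c}
\langle b_N,c_Q\rangle=\delta_{N,\overline Q}\qquad\text{for all negative states }N.
\end{equation}
The $c_Q$ form a basis of $D/\Omega$.

\begin{lemma}\label{lem:connect}
If $P$ is negative and $TP$ is positive, then $Fc_{TP}=b_P$.
\end{lemma}
\begin{proof}
Choose a uniformizer $\pi$ at $\infty$ and write $y=\alpha^2+\beta^2\pi$ in $\FF(X)$. Shrink $U'$ so that $\pi$ is regular on $U'$ and $\alpha,\beta$ are regular on $U\cap U'$. For $f\in S_{r-1}$, let $c(f)\in H^1(X,\mathcal O)$ be the class of $f\alpha$. The differential $f^2dy=(f\beta)^2d\pi$ is regular, so $f\beta$ is regular on $U'$. Taking $\psi=f^2y$ and $\psi'=(f\beta)^2\pi$, whose sum is $(f\alpha)^2$, we get
\begin{equation}\label{eq:Fc}
Fc(f)=f^2\,dy.
\end{equation}
It follows that
\begin{equation}\label{eq:kill}
\langle C\omega,c(f)\rangle=\langle\omega,f^2dy\rangle=0\qquad\text{for all }\omega\in\Omega.
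\end{equation}

Define a linear form on $S_{3r-3}$ by $\Lambda(a)=\Res_\infty(a\alpha\,dy)$. Then
\[
\langle f'dy,c(f)\rangle=\Lambda(ff')\qquad(f\in S_{r-1},\ f'\in S_{2r-2}).
\]
By~\eqref{eq:Fc} the class $c(x_1^{r-1})$ is nonzero, and by Lemma~\ref{lem:basis} every element of $\Omega$ has the form $f'dy$. Hence $\Lambda\ne0$. Let $\gamma$ be one of the nine generators of $\mathfrak a$, and let $a\in S_{r-2}$. Lemma~\ref{lem:cartier} gives $\gamma a\,dy=C(va^2dy)$ for some $v\in S_2$, and so $\Lambda(\gamma af)=0$ by~\eqref{eq:kill}. The products $af$ span $S_{2r-3}$. Therefore $\Lambda$ vanishes on $\mathfrak a\cap S_{3r-3}$, and Lemma~\ref{lem:socle} shows that $\Lambda=\tau^m$.

Now write $P=(\mi0\pl)W$. Then $b_P=Fc(f_W)$ and $\overline{TP}=\overline W(\mi0\pl)$. We check that $c(f_W)$ satisfies~\eqref{eq:c} for $Q=TP$. Let $N$ be a negative state. If $N$ does not end in $(\mi0\pl)$, then $T^{-1}N$ is negative by~\eqref{eq:T}. In that case $b_N\in C\Omega$, and $\langle b_N,c(f_W)\rangle=0$ by~\eqref{eq:kill}. If $N=W'(\mi0\pl)$, then $f_N=f_{W'}$, and Lemma~\ref{lem:dual} gives
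\[
\langle b_N,c(f_W)\rangle=\tau^m(f_{W'}f_W)=\delta_{W',\overline W}.
\]
Thus $c(f_W)=c_{TP}$.
\end{proof}

We complete the proof of Theorem~\ref{thm:A} by choosing, for each positive state $Q$, a suitable lift $b_Q\in D$ of $c_Q$.

Suppose first that $TQ$ is positive, and put $b_Q=Fc_{TQ}$. Then $Vb_Q=0$. For negative $N$, Lemma~\ref{lem:basis} and the identity $\overline{TQ}=T\overline Q$ give
\[
\langle b_N,b_Q\rangle=\langle Cb_N,c_{TQ}\rangle=\delta_{N,\overline Q}.
\]
So $b_Q$ is a lift of $c_Q$.

Suppose next that $TQ$ is negative, and let $e$ be any lift of $c_Q$. Let $N$ be a negative state with $T^{-1}N$ positive. By Lemma~\ref{lem:connect}, applied to $P=T^{-1}\overline N$, the coefficient of $b_N$ in $Ve\in\Omega$ is
\[
\langle Ve,c_{\overline N}\rangle=\langle e,Fc_{\overline N}\rangle
=\langle e,b_{T^{-1}\overline N}\rangle=\delta_{N,TQ}.
\]
All other $b_N$ lie in $C\Omega$. Hence $Ve=b_{TQ}+C\omega$ for some $\omega\in\Omega$. We put $b_Q=e+\omega$, so that $Vb_Q=b_{TQ}$.

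We now have a basis of $D$ indexed by all the states. The operator $V$ acts as claimed by Lemma~\ref{lem:basis} and the last two paragraphs. The operator $F$ kills $\Omega$. For positive $Q$ we have $Fb_Q=Fc_Q=b_{T^{-1}Q}$, by definition if $T^{-1}Q$ is positive and by Lemma~\ref{lem:connect} if it is negative. \qed

\section{The Indecomposable Summands}
What remains is the combinatorics of $T$. Given a pattern $(I,\eps)$, extend $\eps$ to $\ZZ$ by the rule $\eps_{j+h}=-\eps_j$. Then $\rho$ is the shift, and $\rho^{2h}=1$.

\begin{lemma}\label{lem:word}
Let $(I,\eps)$ be a pattern with word $w$.
\begin{enumerate}
\item\label{W1} $T^n(I,\eps)=(I,\rho^{-1}\eps)$.
\item\label{W2} The cell $2t$ is uncovered if and only if $w_s\ne w_{s+1}$ for some $s\equiv t\pmod n$.
\item\label{W3} The word $w$ determines the pattern.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $n$ is odd, $n$ applications of $T$ inspect every cell once and return the dominoes to their places. The number of uncovered cells is $n-2|I|=2h-1$. This proves~\eqref{W1}.

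It follows that $w_{-jn}=\eps_j$ for all $j$. Likewise $w_{1-jn}$ is $\eps_j$ if the cell $0$ is covered, and $\eps_{j+1}$ if it is not. The extended sequence $\eps$ is not constant, so~\eqref{W2} holds for $t=0$. Applying this to $T^t(I,\eps)$ gives the general case.

Thus $w$ determines the uncovered cells. There is at least one, and the arcs between them can be tiled by dominoes in only one way. So $w$ determines $I$, and then $\eps_j=w_{-jn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Rotation through two cells generates all rotations of $\ZZ/n$. Together with Lemma~\ref{lem:word}\eqref{W1}, this gives part~\eqref{B1}.

Consider an orbit of patterns of size $L$, with representative $(I,\eps)$ and word $w$. By Lemma~\ref{lem:word}\eqref{W3}, the least period of $w$ is $L$, and no other orbit yields a shift of $w$. For $t\in\ZZ/L$, let $E_t\subseteq D_K$ be spanned by the $b_P$ for which $P$ has pattern $T^t(I,\eps)$. This space has dimension $4^{|I|}$. Define a semilinear bijection $\theta$ of $D_K$ by $\theta(\lambda b_P)=\lambda^{1/2}b_{TP}$. By Theorem~\ref{thm:A}, if $w_t=\mi$ then $V=\theta$ on $E_{t-1}$ and $F=0$ on $E_t$. If $w_t=\pl$, then $V=0$ on $E_{t-1}$ and $F=\theta^{-1}$ on $E_t$. Now $\theta^{-L}$ is a $2^L$-linear bijection of $E_0$, so by Lang's theorem it fixes a basis of $E_0$. The images under the powers of $\theta$ of each vector of this basis span a copy of $M(w)$. Hence $\bigoplus_tE_t\cong M(w)^{\oplus4^{|I|}}$, and part~\eqref{B2} follows.

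For a string $a$ of $l$ signs, let $N(a)$ be the span of those $b_P$ whose words satisfy $(w_0,w_{-1},\dots,w_{1-l})\le a$ in lexicographic order. The empty string gives $D_K$, and Theorem~\ref{thm:A} shows that
\[
VN(a)=N(\mi,a),\qquad F^{-1}N(a)=N(\pl,a).
\]
A long string of minus signs gives $0$. Thus the $N(a)$ form the canonical filtration. It is refined by the flag $N_i=\langle b_{P_1},\dots,b_{P_i}\rangle$. Since $V(N_i)$ has a basis consisting of the $b_{TP_j}$ with $j\le i$ and $TP_j$ negative, we obtain part~\eqref{B3}.
\end{proof}

\begin{remark}
The proof shows that the canonical filtration has one factor, of dimension $4^{|I|}$, for each pattern $(I,\eps)$. In our notation, the description of $D_K$ as a $K\Sz(q)$-module in~\cite{mpw} says that there are $2^{m+1-|I|}$ composition factors of dimension $4^{|I|}$ for each placement $I$. The two counts agree, and the canonical filtration is $\Sz(q)$-invariant. It is therefore a composition series for $\Sz(q)$.
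\end{remark}

As an application, we find all the summands with $a$-number one. The case $j=n$ below is the conjecture of Malmskog, Pries and Weir.

\begin{corollary}
Let $j\ge1$ and $d=\gcd(j,n)$. The multiplicity of $\EE/\EE(F^j+V^j)$ as a direct summand of $D_K$ is $2^{n-n/d}$ if $(n+d)/(2j)$ is an odd integer, and is zero otherwise. In particular:
\begin{enumerate}
\item $\EE/\EE(F^{2m+1}+V^{2m+1})$ has multiplicity exactly $4^m$.
\item $\EE/\EE(F+V)$ has multiplicity one if $m$ is even, and zero if $m$ is odd. For odd $m$, no elliptic curve is a direct factor of $J$ over $K$.
\end{enumerate}
\end{corollary}
\begin{proof}
The module in question is $M(w)$, where $w_s\ne w_{s+1}$ exactly when $j$ divides $s$. Suppose $w$ is the word of $(I,\eps)$. By Lemma~\ref{lem:word}\eqref{W2}, the uncovered cells are the multiples of $d$. Since $d$ is odd, exactly one placement has this property. For it,
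\[
2|I|=n-n/d,\qquad h=(n+d)/(2d).
\]
The word of any pattern with this placement is obtained, up to a shift, by repeating each term of the extended sequence $\eps$ exactly $d$ times. So $M(w)$ occurs if and only if a sequence whose runs all have length $j/d$ satisfies $\eps_{i+h}=-\eps_i$. This means that $h$ is an odd multiple of $j/d$, which is the stated condition. Theorem~\ref{thm:B} then gives the multiplicity $4^{|I|}=2^{n-n/d}$.

The special cases are $j=n$ and $j=1$. An elliptic direct factor of $J$ would be supersingular, and would contribute a summand $\EE/\EE(F+V)$.
\end{proof}

\end{document}
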